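# Global exponential stabilization of Fock states by an open-loop stream of three-level atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cavity mode interacts with a stream of identical three-level atoms, which are never measured. The only control is a scalar Stark shift, repeated for each atom. For this system, Sarlette and Rouchon stabilized the Fock state $|\bar n\rangle$ in a large-detuning approximation, from initial states with at most $4\bar n+3$ photons. We remove both restrictions and obtain a rate. For every target and every nonzero difference between the two atomic transition frequencies, there is a pulse for which the exact Kraus map attracts all states to $|\bar n\rangle$. An explicit Lyapunov function contracts by a factor $73/74$ per atom, independently of the target and of the physical parameters. The atoms must enter in a superposition of their two outer levels: no other pure preparation allows a uniform exponential rate. We also bound the effect of calibration errors, missing atoms and thermal damping, without truncating the Fock space.

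## 1. Introduction

States of definite photon number are a basic resource for quantum information and metrology. Holding a field in such a state requires a mechanism that removes entropy. This can be done by measurement and feedback, or by coupling the field to an engineered reservoir.

Feedback stabilization of Fock states was demonstrated by Sayrin et al. (2011). On the infinite-dimensional space, Somaraju et al. (2011) proved approximate stabilization. Silveira et al. (2015) proved almost sure convergence from initial states of bounded photon number. These controllers detect the atoms and update a state estimate in real time.

An atomic reservoir needs neither operation. The trapping states of the micromaser (Filipowicz et al., 1986) are equilibria of such a reservoir, but they attract only from below. Sarlette and Rouchon (2012), hereafter SR, obtained attraction from both sides with three-level atoms and a three-step Stark pulse. Their theorem covers initial states with at most $4\bar n+3$ photons and gives no rate. As they note, further traps occur at $9\bar n+8$ photons and beyond. Their Kraus map also neglects the off-resonant atomic transition, which cannot be justified uniformly in the photon number.

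Later autonomous schemes use number-selective couplings, additional drives or nonlinear circuits (Prado et al., 2014; Holland et al., 2015; Souquet and Clerk, 2016; Li et al., 2024; Liu and Li, 2026a,b). They are assessed through effective models, simulations or experiments. To our knowledge, global exponential stability of an excited Fock state has not been proved for an open-loop Jaynes–Cummings reservoir.

We prove it for the Hamiltonian and the control input of SR (Theorem 6). The key is a value of the Stark shift at which one dressed energy, and the mean of the other two, are independent of the photon number. A single interaction time then makes all large photon numbers drift downwards. A weak modulation sets the dynamics of the remaining photon numbers exactly.

The design uses several known tools:

- resonant averaging (Chambrion, 2012) and brackets of resonant components (Boscain et al., 2014);
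- blockwise control of Jaynes–Cummings systems (Keyl et al., 2014);
- a topological passage from approximate to exact control in finitely many coordinates (see Caponigro and Sigalotti, 2018).

Atoms in a superposition of their outer levels are familiar from two-photon micromasers (Gomes et al., 1999; Kouzelis et al., 2019).

Section 2 gives the model and Section 3 constructs the pulse. Section 4 proves convergence, and also gives a closed-form pulse that is globally stabilizing in the approximation of SR. Section 5 treats disturbances and the pulse duration.

## 2. System description

The field has Fock basis $|j\rangle$, $j\ge0$, annihilation operator $\mathbf a$ and number operator $\mathbf N$. Each atom has ladder levels $g,e,m$. In the rotating wave approximation, the Hamiltonian of SR is

$$
\begin{aligned}
H_{JC}(u)={}&(\bar\Delta_m-u)|m\rangle\langle m|-(\bar\Delta_g+u)|g\rangle\langle g|\\
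&+\tfrac{i\Omega}{2}\Big(\mathbf a^\dagger\big(|g\rangle\langle e|+|e\rangle\langle m|\big)-\text{h.c.}\Big),
\end{aligned}\tag{1}
$$

where $u$ is the Stark control. Throughout, "exact" means that (1) is used with no further approximation. We measure time in units of $2/\Omega$ and put

$$
\delta=\frac{\bar\Delta_g+\bar\Delta_m}{\Omega},\qquad v=\frac{2u+\bar\Delta_g-\bar\Delta_m}{\Omega}.
$$

SR assume $|\delta|\gg1$. We assume only $\delta\ne0$.

The Hamiltonian preserves each block

$$
\mathcal B_n=\operatorname{span}\big(|g,n+1\rangle,\ |e,n\rangle,\ |m,n-1\rangle\big),\qquad n\ge-1,
$$

where vectors with negative photon number are omitted. After rephasing the atomic levels and adding a multiple of the identity, its restriction to $\mathcal B_n$ is

$$
H_n(v)=\begin{pmatrix}-\delta&\sqrt{n+1}&0\\ \sqrt{n+1}&v&\sqrt n\\ 0&\sqrt n&\delta\end{pmatrix}.\tag{2}
$$

We write $E=|e\rangle\langle e|$ and $J=|m\rangle\langle m|-|g\rangle\langle g|$.

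A pulse is a real function $v\in L^1(0,T)$. It produces a propagator $U=\bigoplus_nU_n$. If each atom enters in the state $|\chi\rangle$ and is discarded afterwards, the field follows the Kraus map

$$
\rho_{k+1}=\Phi(\rho_k)=\operatorname{tr}_{\rm at}\big[U\big(|\chi\rangle\langle\chi|\otimes\rho_k\big)U^\dagger\big].\tag{3}
$$

Fix a target $\bar n\ge1$ and let $F_k=\langle\bar n|\rho_k|\bar n\rangle$. We seek $\chi$ and $v$ such that $F_k\to1$ for every $\rho_0$. This is equivalent to $\rho_k\to|\bar n\rangle\langle\bar n|$ in trace norm.

Two standard facts will be used. First, quantum channels contract the trace distance, and states of bounded photon number are dense. A common bound on $\limsup_k(1-F_k)$ for these initial states therefore holds for all initial states.

Second, let $W,\bar W$ be the propagators of Hermitian matrices $A(t),\bar A(t)$ over $[t_0,t_1]$. Integrating the derivative of $\bar W^\dagger W$ by parts gives

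$$
\|W-\bar W\|\le\sup_t\Big\|\int_{t_0}^t(A-\bar A)\Big\|\;\Big(1+\int_{t_0}^{t_1}\big(\|A\|+\|\bar A\|\big)\Big).\tag{4}
$$

## 3. Control design

### 3.1 Choice of the atomic state

At large photon numbers the coupling dominates every detuning, and little freedom is left to the control. Define

$$
\sigma=\frac1{\sqrt2}\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},\qquad Z_\phi(\theta)=e^{-i\theta\sigma-i\phi\sigma^2}.
$$

The factor $\gamma$ in the next lemma equals $1$ except in Section 5.

**Lemma 1.** *Let $v\in L^1(0,T)$ and $\phi(t)=\frac12\int_0^tv$. Multiply the off-diagonal entries of (2) by $\gamma\in[\frac12,2]$. Then the propagator at time $t$ satisfies*

$$
\big\|U_n(t)-Z_{\phi(t)}(\gamma\sqrt{2n}\,t)\big\|\to0\qquad(n\to\infty),
$$

*uniformly in $t\le T$ and $\gamma$.*

*Proof.* The Hamiltonian is $\gamma\sqrt{2n}\,\sigma+vE+\delta J+O(n^{-1/2})$. The matrix $\sigma$ has eigenvalues $0,\pm1$, with eigenvectors $(1,0,-1)/\sqrt2$ and $(1,\pm\sqrt2,1)/2$. In this basis the diagonal part of $E$ is $\sigma^2/2$ and that of $J$ is zero.

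In the frame rotating with $\gamma\sqrt{2n}\,\sigma$, the off-diagonal entries oscillate at frequencies of modulus at least $\gamma\sqrt{2n}$. Their primitives tend to zero uniformly, by the Riemann–Lebesgue lemma. Apply (4) with $\bar A=v\sigma^2/2$. $\square$

The sequence $\sqrt{2n}\,T$ tends to infinity with vanishing increments. Hence every angle is one of its limit points modulo $2\pi$.

**Proposition 2.** *Suppose that $F_k\to1$ for every $\rho_0$. Let $L$ be the set of levels on which $\chi$ has a nonzero component.*

*(a) Either $L=\{e\}$ or $L=\{g,m\}$.*

*(b) If $L=\{e\}$, there is no $\lambda<1$ such that $1-F_k=O(\lambda^k)$ for each initial Fock state.*

*Proof.* (a) By continuity the target is a fixed point. The three vectors $|\ell,\bar n\rangle$ lie in different blocks, so $U|\ell,\bar n\rangle$ is proportional to $|\ell,\bar n\rangle$ for each $\ell\in L$. By unitarity, no other basis vector has a transition amplitude to these vectors. This excludes five cases.

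- If $L=\{g,e,m\}$, the orthogonal complement of $|\bar n\rangle$ is invariant.
- If $L=\{g\}$ or $\{g,e\}$, the subspace with fewer than $\bar n$ photons is invariant. Its only possible exit, $|e,\bar n-1\rangle\to|g,\bar n\rangle$, is blocked.
- If $L=\{m\}$ or $\{e,m\}$, the subspace with more than $\bar n$ photons is invariant, because $|e,\bar n+1\rangle\to|m,\bar n\rangle$ is blocked.

(b) Starting from $|n\rangle$ with $n\neq\bar n$, we have $1-F_k\ge|\langle e|U_n|e\rangle|^{2k}$. By Lemma 1, $|\langle e|U_n|e\rangle|=|\cos(\sqrt{2n}\,T)|+o(1)$, whose upper limit is $1$. $\square$

SR use $|\chi\rangle=|e\rangle$, so no change of their pulse can give a uniform exponential rate for (1). We take instead

$$
|\chi\rangle=\frac{6|g\rangle+|m\rangle}{\sqrt{37}}.\tag{5}
$$

The relative phase of the two components plays no role below.

### 3.2 A solvable operating point

The characteristic polynomial of (2) is

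$$
\lambda^3-v\lambda^2-(\delta^2+2n+1)\lambda+\delta(1+v\delta).
$$

Its constant term vanishes for all $n$ at

$$
v_0=-1/\delta .
$$

Put $H_n^0=H_n(v_0)$, $H^0=\bigoplus_n H_n^0$ and $h=1/(2\delta)$. For $n\ge1$ the eigenvalues of $H_n^0$ are

$$
\lambda_0=0,\qquad \lambda_\pm=-h\pm R_n,\qquad R_n=\sqrt{2n+1+\delta^2+h^2}.\tag{6}
$$

Thus $\lambda_-<\lambda_0<\lambda_+$, and the block has three distinct transition frequencies $R_n-h$, $R_n+h$ and $2R_n$. The block $\mathcal B_0$ has the single frequency $R_0+|h|$.

For $n\ge1$, neither $\delta$ nor $-\delta$ is an eigenvalue, and the eigenvectors are proportional to

$$
\Big(\frac{\sqrt{n+1}}{\lambda+\delta},\ 1,\ \frac{\sqrt n}{\lambda-\delta}\Big).
$$

After normalization, the squared $e$-component equals $\delta^2/(\delta^2+2n+1)$ for $\lambda_0$. For $\lambda_\pm$ it is positive and tends to $1/2$. Both eigenvectors in $\mathcal B_0$ also have a nonzero $e$-component. Consequently, every matrix element of $E$ in the eigenbasis of $H_n^0$, $n\ge0$, has modulus at least $c_\delta/\sqrt{n+1}$, for some $c_\delta>0$.

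Let $\mathcal Z$ be the set of the matrices

$$
Z_{-\pi/2}(\theta)=\begin{pmatrix}\frac{1+ic}2&\frac s{\sqrt2}&\frac{-1+ic}2\\[2pt] \frac s{\sqrt2}&ic&\frac s{\sqrt2}\\[2pt] \frac{-1+ic}2&\frac s{\sqrt2}&\frac{1+ic}2\end{pmatrix},\qquad c=\cos\theta,\quad s=\sin\theta.\tag{7}
$$

It also contains $Z_{\pi/2}(\theta)=Z_{-\pi/2}(\theta+\pi)$. Under (7), an atom entering in $g$ absorbs one photon on average, whatever the angle $\theta$. This is what removes the traps at large photon numbers.

Since $H^0_n/\sqrt{2n}\to\sigma$, the spectral projectors $P^n_0,P^n_\pm$ of $H_n^0$ converge to those of $\sigma$. Choose $M_\delta$ such that the three distances sum to at most $1/48$ for $n>M_\delta$. By (6),

$$
e^{-iH_n^0T}=P_0^n+e^{ihT}\big(e^{-iR_nT}P^n_++e^{iR_nT}P^n_-\big).
$$

If $T$ is an odd multiple of $\pi|\delta|$, then $e^{ihT}=\pm i$, and so

$$
\operatorname{dist}\big(e^{-iH_n^0T},\mathcal Z\big)\le\tfrac1{48}\qquad\text{for all }n>M_\delta.\tag{8}
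$$

The threshold $M_\delta$ does not depend on $T$. We may therefore lengthen the pulse without increasing the number of blocks that have to be controlled.

### 3.3 Weak modulation

Write $e^{iH^0t}Ee^{-iH^0t}=\sum_{\nu\in\Sigma}e^{i\nu t}E_\nu$, a finite sum on each block. The set $\Sigma$ consists of $0$, the transition frequencies and their negatives. By (6) it has no accumulation point, and for $\nu\ne0$ the operator $E_\nu$ acts on at most three blocks.

A *tone* of frequency $\omega\in\Sigma$, $\omega>0$, and amplitude $z\in\mathbb C$ is the control

$$
v(t)=v_0+\frac{ze^{-i\omega t}+\bar ze^{i\omega t}}{\tau}
$$

applied on an interval of length $\tau$. Here $t$ is counted from the start of the whole pulse. Put

$$
G_\omega(z)=\exp\big(-i(zE_\omega+\bar zE_\omega^\dagger)\big),\qquad \mu_\omega=\operatorname{dist}(\omega,\Sigma\setminus\{\omega\})>0.
$$

In the frame rotating with $H^0$, the Hamiltonian of the tone is $(zE_\omega+\bar zE_\omega^\dagger)/\tau$ plus oscillating terms. On each block there are at most 18 such terms, each of norm at most $|z|/\tau$ and with frequency of modulus at least $\mu_\omega$. By (4), the propagator $W$ of the tone in this frame satisfies

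$$
\|W-G_\omega(z)\|\le\frac{36|z|(1+4|z|)}{\mu_\omega\tau}.\tag{9}
$$

This is an operator-norm bound on the whole Hilbert space.

Different blocks may share a frequency. They can nevertheless be addressed separately. We call a finite product of operators $G_\omega(z)$ a *word*.

**Lemma 3.** *Let $n\ge0$. For $X\in\mathfrak{su}(\mathcal B_n)$ with $\|X\|\le2\pi$, there is a word equal to $e^X$ on $\mathcal B_n$ and to the identity on all other blocks. Its sequence of frequencies is independent of $X$, and its amplitudes are continuous in $X$.*

*Proof.* Take first $n\ge1$, with eigenvectors $\xi_+,\xi_0,\xi_-$ of $H_n^0$. Let $\omega=R_n-h$ and $\omega'=R_n+h$. The generators of $G_\omega$ and $G_{\omega'}$ generate a finite-dimensional real Lie algebra $\mathfrak g$. Its complexification contains $E_\omega$, $E_{\omega'}$ and their adjoints.

The commutator $[E_\omega,E_{\omega'}]$ raises the energy twice, by a total of $2R_n$. It can be nonzero only on a block whose extreme eigenvalues differ by $2R_n$, that is, on $\mathcal B_n$. There, $E_\omega$ and $E_{\omega'}$ are nonzero multiples of $|\xi_+\rangle\langle\xi_0|$ and $|\xi_0\rangle\langle\xi_-|$. So the commutator is a nonzero multiple of $|\xi_+\rangle\langle\xi_-|$.

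Its brackets with $E_\omega^\dagger$ and $E_{\omega'}^\dagger$ give $|\xi_0\rangle\langle\xi_-|$ and $|\xi_+\rangle\langle\xi_0|$, again on $\mathcal B_n$ alone. With their adjoints these generate $\mathfrak{sl}(\mathcal B_n)$. Hence $\mathfrak g\supset\mathfrak{su}(\mathcal B_n)$.

For $n=0$, use $\omega=R_0+|h|$ together with the frequencies just used for each other block on which $E_\omega$ acts. The components of $E_\omega$ on those blocks can then be subtracted, and again $\mathfrak g\supset\mathfrak{su}(\mathcal B_0)$.

Now consider the conjugates of the generators by words in the chosen frequencies. Their span is invariant under brackets with the generators, so it equals $\mathfrak g$. Choose a basis $Q_1,\dots,Q_d$ among them. The product $e^{x_1Q_1}\cdots e^{x_dQ_d}$ is a word with amplitudes affine in $x$. It is also a chart, near the identity, of the connected Lie group with algebra $\mathfrak g$. This proves the claim for small $X$. For the remaining $X$, use $e^X=(e^{X/K})^K$ with a fixed large integer $K$. $\square$

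### 3.4 The pulse

Let $M=\max(M_\delta,\bar n+1)$. We prescribe a permutation matrix $S_n$ on each block $0\le n\le M$:

- $S_0$ is the identity;
- $S_n$ exchanges $e$ and $m$ for $1\le n<\bar n$;
- $S_{\bar n}$ is the cycle $g\to e\to m\to g$;
- $S_n$ exchanges $g$ and $e$ for $\bar n<n\le M$.

For inputs in blocks up to $\mathcal B_M$, the resulting photon numbers are as follows.

| Initial photon number $j$ | Atom entering in $g$ | Atom entering in $m$ |
|---|---|---|
| $j\le\bar n-2$ | $j$ | $j+1$ |
| $j=\bar n-1$ | $\bar n-1$ | $\bar n+1$ |
| $j=\bar n$ | $\bar n$ | $\bar n$ |
| $j>\bar n$ | $j-1$ | $j$ |

Call a block-diagonal unitary *$\eta$-admissible* if it satisfies two conditions:

1. $U_n$ equals $S_n$ up to a phase for $0\le n\le M$.
2. $\operatorname{dist}(U_n,\mathcal Z)\le\eta$ for all $n>M$.

**Proposition 4.** *For every sufficiently large odd multiple $T$ of $\pi|\delta|$, there is a finite succession of tones, of total duration $T$, whose propagator is $\frac1{24}$-admissible. It satisfies $\sup_t|v(t)-v_0|=O(1/T)$.*

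*Proof.* For $0\le n\le M$, choose $Y_n\in\mathfrak{su}(\mathcal B_n)$ with $\|Y_n\|\le2\pi$ such that $e^{-iH^0_nT}e^{Y_n}$ equals $S_n$ up to a phase. Let $\mathcal K$ be the compact convex set of tuples $X=(X_0,\dots,X_M)$ with $X_n\in\mathfrak{su}(\mathcal B_n)$ and $\|X_n\|\le\frac12$.

For $X\in\mathcal K$, concatenate the words of Lemma 3 for $e^{X_n}$ and then $e^{Y_n}$, for each $n$ in turn. The number $r$ of factors and their frequencies do not depend on $X$ or $T$. The amplitudes $z_l$ are bounded uniformly in $X$ and $T$. Apply each factor as a tone of length $\tau=T/r$, and call the exact propagator $U(X)$. It is continuous in $X$.

By (9), $e^{iH^0T}U(X)$ differs from the word by at most

$$
\beta=\frac rT\,\sup_{X\in\mathcal K}\sum_{l=1}^r\frac{36|z_l|(1+4|z_l|)}{\mu_{\omega_l}}.\tag{10}
$$

Take $T$ so large that $\beta\le1/48$. On blocks $n>M$ the word is the identity. So (8) gives $\operatorname{dist}(U_n(X),\mathcal Z)\le1/24$ there, for every $X\in\mathcal K$.

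For $0\le n\le M$, the unitary $W_n(X)=e^{-Y_n}e^{iH_n^0T}U_n(X)$ lies within $\beta$ of $e^{X_n}$. Both lie within $3/4$ of the identity. On that ball the power series of the logarithm is 4-Lipschitz. If $\Lambda_n(X)$ is the traceless part of $\log W_n(X)$, then

$$
\|\Lambda_n(X)-X_n\|\le8\beta<\tfrac12 .
$$

Thus $X\mapsto X-\Lambda(X)$ maps $\mathcal K$ continuously into itself. By Brouwer's theorem it has a fixed point, at which $\Lambda(X)=0$. Every $W_n(X)$ is then scalar, so $U_n(X)$ equals $S_n$ up to a phase. Finally, $|v-v_0|\le2r\max_l|z_l|/T$. $\square$

## 4. Convergence analysis

Like SR, we use a Lyapunov function of the form $V(\rho)=\operatorname{tr}(f(\mathbf N)\rho)$. Our weights are

$$
f(j)=\begin{cases}2^{\bar n-j},&j<\bar n,\\ 0,&j=\bar n,\\ 2^{j-\bar n-1},&j>\bar n.\end{cases}\tag{11}
$$

Then $1-\langle\bar n|\rho|\bar n\rangle\le V(\rho)\le\operatorname{tr}(2^{|\mathbf N-\bar n|}\rho)$. The atomic state (5) couples field populations to coherences, so the estimate must be made on quadratic forms.

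**Lemma 5.** *If $U$ is $\frac1{12}$-admissible and $\chi$ is given by (5), then $V(\Phi(\rho))\le\frac{73}{74}V(\rho)$ for all $\rho$.*

*Proof.* We claim that every $\Psi=\sum_j(x_j|g,j\rangle+y_j|m,j\rangle)$ satisfies

$$
\begin{aligned}
\|f(\mathbf N)^{1/2}U\Psi\|^2\le{}&\sum_{j<\bar n}f(j)\Big(|x_j|^2+\tfrac12|y_j|^2\Big)\\
&+\sum_{j>\bar n}f(j)\Big(\tfrac{13}{16}|x_j|^2+\tfrac{29}4|y_j|^2\Big).
\end{aligned}\tag{12}
$$

Both sides are sums over blocks, so it suffices to check each block.

For $n\le M$, the matrix $U_n$ is a permutation up to a phase, and there are no cross terms. Every change of photon number in the table at least halves $f$. This gives (12) on these blocks.

For $n>M$, all photon numbers in $\mathcal B_n$ exceed $\bar n$. There $f(\mathbf N)=f(n)D$ with $D=\operatorname{diag}(2,1,\frac12)$. For $Z$ as in (7), direct multiplication gives

$$
(Z^\dagger DZ)_{gg}=(Z^\dagger DZ)_{mm}=\frac{9+c^2}8,\qquad (Z^\dagger DZ)_{gm}=-\frac{s^2}8+\frac{3ic}4 .
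$$

These diagonal entries are at most $5/4$, and the off-diagonal entry has modulus at most $3/4$. If $\|U_n-Z\|\le\frac1{12}$, then

$$
\|U_n^\dagger DU_n-Z^\dagger DZ\|\le2\cdot\tfrac1{12}\,\big\|D-\tfrac54I\big\|=\tfrac18 .
$$

With $x=x_{n+1}$ and $y=y_{n-1}$, the block therefore contributes at most

$$
f(n)\Big(\tfrac{11}8\big(|x|^2+|y|^2\big)+\tfrac32|x||y|\Big)\le f(n)\Big(\tfrac{13}8|x|^2+\tfrac{29}8|y|^2\Big).
$$

Here we used $\frac32|x||y|\le\frac14|x|^2+\frac94|y|^2$. Since $f(n)=\frac12f(n+1)=2f(n-1)$, this proves (12).

Now take $\Psi=\chi\otimes\psi$, so that $|x_j|^2=\frac{36}{37}|\psi_j|^2$ and $|y_j|^2=\frac1{37}|\psi_j|^2$. The coefficients of $f(j)|\psi_j|^2$ in the two sums of (12) are

$$
\frac{36+\frac12}{37}=\frac{73}{74}\qquad\text{and}\qquad\frac{36\cdot\frac{13}{16}+\frac{29}4}{37}=\frac{73}{74}.
$$

This proves the lemma for pure states. Mixed states follow by spectral decomposition. $\square$

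We can now state the main result.

**Theorem 6.** *Let $\bar n\ge1$, $\Omega>0$ and $\bar\Delta_g+\bar\Delta_m\ne0$. Prepare the atoms in the state (5) and use a pulse from Proposition 4. Under the exact dynamics (1), (3), every density operator converges in trace norm to $|\bar n\rangle\langle\bar n|$. Moreover,*

$$
1-F_k\le\Big(\frac{73}{74}\Big)^k\operatorname{tr}\big(2^{|\mathbf N-\bar n|}\rho_0\big).\tag{13}
$$

*The Stark signal can be kept in any prescribed neighbourhood of*

$$
u_0=\frac{\bar\Delta_m-\bar\Delta_g}2-\frac{\Omega^2}{2(\bar\Delta_g+\bar\Delta_m)}.
$$

*Proof.* Iterating Lemma 5 gives (13). Its right-hand side tends to zero for initial states of bounded photon number. The density argument of Section 2 extends convergence to all states. The value $u_0$ corresponds to $v_0$, and the modulation has size $O(1/T)$. $\square$

*Remark.* We have $(73/74)^{51}<1/2$. If $\rho_0$ is supported on $|j-\bar n|\le d$, then $1-F_k\le\varepsilon$ as soon as $k\ge51\,(d+\log_2(1/\varepsilon))$. The linear dependence on $d$ is optimal, because an atom changes the photon number by at most two.

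If one accepts the approximation of SR and asks for no rate, a much simpler pulse suffices. In that approximation the level $g$ is treated as decoupled when $v$ is near $\delta$, and the level $m$ when $v$ is near $-\delta$. We avoid spurious traps with an irrational parameter, a device that Silveira et al. (2015) use in the feedback setting.

**Proposition 7.** *Let $\alpha>0$ be irrational and $t_*=\pi/\sqrt{\bar n+1+\alpha}$. Take $|\chi\rangle=|e\rangle$. Apply $v=\delta+2\sqrt{1+\alpha}$ for a time $t_*$, then $v=-\delta+2\sqrt\alpha$ for a time $t_*$. In the large-detuning model of SR, $F_k\to1$ for every $\rho_0$.*

*Proof.* The three Kraus operators shift the photon number by $+1$, $0$ and $-1$. The populations therefore follow a birth–death chain. By the two-level Rabi formula, its downward and upward probabilities are

$$
q_n=n\,w_n,\qquad p_n=(n+1)\,w_n(1-q_n),\qquad w_n=\frac{\sin^2\big(t_*\sqrt{n+1+\alpha}\big)}{n+1+\alpha}.
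$$

We have $q_n<1$. Also $w_n=0$ exactly when $n+1+\alpha=l^2(\bar n+1+\alpha)$ for an integer $l\ge1$. Irrationality forces $l=1$ and $n=\bar n$. Thus $\bar n$ is the only absorbing state. From below it is reached almost surely, since $p_n>0$ on the finite set $n<\bar n$.

On $n\ge\bar n$, the harmonic number $\sum_{l\le n}1/l$ has expected increment

$$
\frac{p_n}{n+1}-\frac{q_n}n=-w_nq_n\le0 .
$$

It is a nonnegative supermartingale, so it has a finite limit almost surely. Harmonic numbers increase strictly to infinity, so the chain is eventually constant. Almost surely its final value is absorbing, hence equal to $\bar n$. Summing over the initial populations completes the proof. $\square$

This pulse lasts $4\pi/(\Omega\sqrt{\bar n+1+\alpha})$ in physical units, the same order as the pulse of SR.

## 5. Robustness and pulse duration

We return to the exact model and fix a design from Theorem 6. Extend its pulse by $v_0$ to $[0,T+1]$. We allow three disturbances.

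**Calibration errors.** Each atom has its own detuning $\delta'$, coupling factor $\gamma$, interaction time $T'$, pulse $v'$ and initial state $\chi'$, with

$$
|\delta'-\delta|,\quad|\gamma-1|,\quad|T'-T|,\quad\|v'-v\|_{L^1},\quad\|\chi'-\chi\|\ \le\ \epsilon .
$$

Call the resulting Kraus map $\Phi_k'$.

**Missing atoms.** An atom is present only with probability $p\in(0,1]$.

**Thermal damping.** As in SR, damping is applied after each interaction. We use the full semigroup $e^{\Gamma\mathcal L}$, where

$$
\mathcal L=(1+n_{th})\mathcal D[\mathbf a]+n_{th}\mathcal D[\mathbf a^\dagger],\qquad\mathcal D[A]\rho=A\rho A^\dagger-\tfrac12\{A^\dagger A,\rho\}.
$$

Here $\Gamma$ is the damping rate times the atomic period, and $0\le n_{th}\le1$.

The disturbed evolution is

$$
\rho_{k+1}=e^{\Gamma\mathcal L}\big((1-p)\rho_k+p\,\Phi'_k(\rho_k)\big).\tag{14}
$$

**Theorem 8.** *There are $\epsilon_0,K>0$, depending only on the nominal design, with the following property. If $\epsilon\le\epsilon_0$ and $(\bar n+1)\Gamma\le p/6400$, then under (14)*

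$$
1-F_k\le\Big(1-\frac p{100}\Big)^kV(\rho_0)+K\epsilon^2+1600\,\frac{(\bar n+1)\Gamma}p .
$$

*For every $\rho_0$, including those with $V(\rho_0)=\infty$, the sum of the last two terms bounds $\limsup_k(1-F_k)$.*

*Proof. Step 1: the high blocks stay close to $\mathcal Z$.* Let $U'$ be a disturbed propagator. Errors in $\gamma$ and $T'$ need not make $U'-U$ small in operator norm, so we use Lemma 1.

Every angle is a limit point of $\sqrt{2n}\,T$. Applied to the nominal pulse, Lemma 1 therefore gives $\operatorname{dist}(Z_{\phi(T)}(\theta),\mathcal Z)\le1/24$ for all $\theta$.

Replacing $\delta',v'$ by $\delta,v$ changes $U'$ by $O(\epsilon)$ uniformly over the blocks. Also $\phi(T')=\phi(T)+O(\epsilon)$. Lemma 1 on $[0,T+1]$ now gives an $M'\ge M$, independent of the errors, such that

$$
\operatorname{dist}(U'_n,\mathcal Z)\le\tfrac1{24}+\tfrac1{48}+O(\epsilon)\qquad(n>M').
$$

On the finitely many blocks $n\le M'$ we have $U'_n-U_n=O(\epsilon)$.

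Define $\hat U$ to equal $U$ on blocks $n\le M$ and $U'$ on the others. For small $\epsilon$ it is $\frac1{12}$-admissible, and $\|U'-\hat U\|=O(\epsilon)$.

*Step 2: one disturbed atom.* By (11), $f(j')\le4(f(j)+1)$ whenever $|j-j'|\le2$. Hence every bounded block-diagonal operator $B$ satisfies

$$
\|f(\mathbf N)^{1/2}B\Psi\|\le2\|B\|\,\|(f(\mathbf N)+1)^{1/2}\Psi\|.
$$

For a pure state $\rho=|\psi\rangle\langle\psi|$, write

$$
U'(\chi'\otimes\psi)=\hat U(\chi\otimes\psi)+(U'-\hat U)(\chi'\otimes\psi)+\hat U\big((\chi'-\chi)\otimes\psi\big).
$$

Apply Lemma 5 to the first term and the preceding inequality to the other two. For a constant $K_1$, this gives

$$
\sqrt{V(\Phi_k'(\rho))}\le\sqrt{\tfrac{73}{74}V(\rho)}+K_1\epsilon\sqrt{V(\rho)+1}.
$$

Square this and use Young's inequality. Since $\frac{73}{74}<\frac{79}{80}$, for small $\epsilon$ we obtain

$$
V(\Phi'_k(\rho))\le\tfrac{79}{80}V(\rho)+K_2\epsilon^2 .
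$$

The bound extends to mixed states by linearity.

*Step 3: damping.* Under $\mathcal L$ the populations follow a birth–death process with downward rate $(1+n_{th})j$ and upward rate $n_{th}(j+1)$. Let $\mathcal A$ be its generator. For $j\ge\bar n+2$,

$$
\mathcal Af(j)=f(j)\big[\tfrac j2(n_{th}-1)+n_{th}\big]\le f(j).
$$

For $j\le\bar n+1$, the total rate is at most $4(\bar n+1)$, and a jump raises $f$ by at most $2(f(j)+1)$. Thus $\mathcal A(f+1)\le8(\bar n+1)(f+1)$ everywhere. Dynkin's formula for the process stopped outside finite sets, followed by Fatou's lemma, gives

$$
V(e^{\Gamma\mathcal L}\rho)+1\le e^{b}\,(V(\rho)+1),\qquad b=8(\bar n+1)\Gamma .
$$

*Step 4: iteration.* By assumption $b\le p/800$, so $e^b\le1+2b\le1+p/400$. Steps 2 and 3 yield

$$
\begin{aligned}
V(\rho_{k+1})&\le e^b\Big[\big(1-\tfrac p{80}\big)V(\rho_k)+pK_2\epsilon^2+1\Big]-1\\
&\le\big(1-\tfrac p{100}\big)V(\rho_k)+2pK_2\epsilon^2+2b .
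\end{aligned}
$$

Summing the geometric series proves the bound with $K=200K_2$. The last assertion follows from the density argument of Section 2. $\square$

These rates are counted per atom. It remains to bound the time that each atom spends in the cavity.

**Proposition 9.** *For Lebesgue-almost every $\delta$ there is a constant $C_\delta$ such that, for all $\bar n\ge1$, Proposition 4 provides a pulse with $T\le C_\delta\,\bar n^5$.*

*Proof.* Compare a frequency $R_n\pm h$ with the frequencies of the two other families in (6). The differences have the form

$$
R_{n'}-R_n\pm2h\qquad\text{or}\qquad 2R_{n'}-R_n\pm h.\tag{15}
$$

These functions of $\delta$ are analytic on each half-line. The first is unbounded as $\delta\to0$, and the second as $|\delta|\to\infty$. Outside a countable set of $\delta$, none of them vanishes.

Fix a compact interval $I$ not containing $0$. On $I$ we have $\partial_\delta R_n=O(n^{-1/2})$, while $|\partial_\delta h|$ is bounded below. For large $n$, only $O(\sqrt n)$ indices $n'$ can make an expression (15) smaller than $1$ in modulus somewhere on $I$. All these indices are of order $n$, so the corresponding derivatives are bounded away from zero.

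The set of $\delta\in I$ where one of these expressions has modulus below $n^{-2}$ therefore has measure $O(n^{-3/2})$. This is summable in $n$. Within a single family, neighbouring frequencies are at distance of order $n^{-1/2}$. By the Borel–Cantelli lemma, for almost every $\delta$,

$$
\mu_\omega\ge c'_\delta\,(n+1)^{-2}\qquad\text{for all transition frequencies }\omega=R_n\pm h,
$$

with $c'_\delta>0$.

For such $\delta$, each of these frequencies belongs to one transition only. In the eigenbasis, the words of Lemma 3 can then be taken identical for all $n\ge1$, apart from dividing each amplitude by the relevant matrix element of $E$. By Section 3.2, this gives $r=O(M)$ and $|z_l|=O(\sqrt M)$. So (10) gives $\beta=O(M^5/T)$. Since $M=O(\bar n)$, the condition $\beta\le1/48$ is met with $T=O(\bar n^5)$. $\square$

## 6. Conclusion

One scalar Stark signal, repeated on identical unmeasured atoms, makes any excited Fock state globally exponentially stable for the exact three-level Jaynes–Cummings model. The contraction factor per atom is universal. The residual infidelity is at most quadratic in the calibration errors and linear in the damping. Among pure preparations, a uniform exponential rate is possible only for atoms that occupy exactly the two outer levels.

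The pulses of Theorem 6 are long, and their amplitudes come from a fixed-point argument rather than a formula. We do not claim that they outperform the short pulse of SR per unit time at present experimental parameters. Natural next steps are to find the shortest pulse with a target-independent rate and to include damping during the interaction.
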